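\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Cs}{$C^*$-al\-ge\-bra}
\newcommand{\sh}{$^*$-ho\-mo\-mor\-phism}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}

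\begin{document}

\title{A traceless AH-algebra without infinite elements,\\ and the structure of purely infinite limits of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We construct a traceless AH-algebra with ideal lattice $[0,1]$ such that no matrix algebra over any of its quotients contains an infinite positive element. This gives a strong negative answer to R\o rdam's question whether nuclear traceless \Cs s with this ideal lattice absorb $\cO_2$.

On the positive side, we show that a separable, nuclear, stable, $\cO_\infty$-absorbing \Cs{} is an inductive limit of cones over finite dimensional \Cs s if and only if all its quotients are contractible. We also determine the primitive ideal spaces of purely infinite AH-algebras. As an application we answer a question of Kirchberg and R\o rdam on ideal-preserving zero homotopies.
\end{abstract}

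\section{Introduction}

A unital \Cs{} without quasi-traces is infinite in a concrete way: some matrix algebra over it is properly infinite, cf.\ \cite{BH}. For algebras that may lack projections, Kirchberg and R\o rdam \cite{KR00} call a positive element $a$ \emph{infinite} if $a\oplus b\precsim a$ for some positive $b\neq0$, and \emph{properly infinite} if $a\oplus a\precsim a$. Here $\precsim$ is Cuntz subequivalence. A \Cs{} is purely infinite precisely when all its non-zero positive elements are properly infinite. Purely infinite \Cs s are traceless. The converse fails \cite{Ror03}, but the counterexample there still has many infinite elements.

Building on work of Mortensen \cite{Mor}, R\o rdam found in \cite{Ror04} a purely infinite AH-algebra $\A=\A_{[0,1]}$. It is an inductive limit of cones over matrix algebras and its ideal lattice is $[0,1]$. He used it to reprove Ozawa's theorem \cite{Oza} that cones over separable exact \Cs s are AF-embeddable. Gabe \cite{Gab-AF} later used $\A$ to solve the AF-embedding problem for traceless \Cs s. The discovery of $\A$ raised two questions, which are the subject of this paper.

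The first asks what forces an algebra to be $\A$. In \cite[Section~5]{Ror04} it is suggested that every separable, nuclear, traceless \Cs{} with ideal lattice $[0,1]$ absorbs $\cO_2$. We show in Theorem~\ref{thm:V} that such an algebra need not even have an infinite element. Our example $\V$ is an AH-algebra that is zero homotopic in an ideal-preserving way, so ideals, traces and ideal-related $KK$-theory cannot distinguish it from $\A$. Yet no matrix algebra over a quotient of $\V$ contains an infinite element or a non-zero stable sub-\Cs. Thus the fact quoted at the outset has no projectionless analogue. In particular the cone over $\cO_2$, which embeds into an AF-algebra, does not embed into the traceless algebra $\V$. The obstruction is Villadsen's Euler class obstruction \cite{Vil}, which we combine with Mortensen's connecting maps.

The second question asks how general the phenomenon of $\A$ is. Kirchberg and R\o rdam ask in \cite[Question~1.2]{KR05} whether the following are equivalent for a separable, nuclear, stable, $\cO_\infty$-absorbing \Cs{} $A$:
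\begin{itemize}
\item[(i)] $A$ is zero homotopic in an ideal-preserving way.
\item[(ii)] Every quotient of $A$ is contractible.
\item[(iii)] Every quotient of $A$ is projectionless.
\item[(iv)] $A$ is an inductive limit of direct sums of algebras $C_0(\Omega,M_n)$.
\end{itemize}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(iii) are easy. The main theorem of \cite{KR05} is (i)$\Rightarrow$(iv), with punctured graphs as the spaces $\Omega$.

We prove in Theorem~\ref{thm:structure} that (ii) already implies (iv), and that every $\Omega$ can be taken to be $(0,1]$. In fact (ii) characterizes the inductive limits of this form. For $\cO_2$-absorbing algebras, (ii), (iii) and (iv) are equivalent. So R\o rdam's building blocks yield every separable, nuclear, stable, $\cO_2$-absorbing \Cs{} without simple subquotients. On the other hand, (ii) does not imply (i), and (iv) does not imply (ii). The remaining implication (iii)$\Rightarrow$(iv) would imply the Universal Coefficient Theorem (UCT) for all separable nuclear \Cs s. These facts are collected in Corollary~\ref{cor:KR}.

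Behind the structure theorem is Theorem~\ref{thm:range}: the primitive ideal spaces of purely infinite AH-algebras are exactly the second countable, locally quasi-compact, sober spaces without locally closed points. Earlier results of this kind are those of Bratteli and Elliott \cite{BE} for AF-algebras, of Mortensen for totally ordered ideal lattices, and of Harnisch and Kirchberg \cite{HK}, whose algebras are crossed products. We use Kirchberg's Dini functions, cf.\ \cite[Section~6]{HK}. The idea of running along a continuous chain of ideals is taken from \cite{Gab-AF}.

We do not settle the two large problems in the background, the AF-embedding problem of \cite{BK} and the UCT problem. We do show in Theorem~\ref{thm:UCT} that the natural repair of R\o rdam's suggestion is equivalent to the latter.

\emph{Conventions.} An AH-algebra is an inductive limit of a sequence of finite direct sums of algebras $pC_0(\Omega,M_n)p$. Here $\Omega$ is locally compact, Hausdorff and second countable, and $p\in C_b(\Omega,M_n)$ is a projection. Of the algebras we construct, only $\V$ needs $p\ne1$. A \emph{cone} is a finite direct sum of algebras $C_0((0,1],M_k)$. Ideals are closed and two-sided. An exact \Cs{} $A$ is \emph{traceless} if every lower semi-continuous trace $A_+\to[0,\infty]$ takes only the values $0$ and $\infty$.

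\section{Ideal lattices of inductive limits}

We set up here the method by which all ideal lattices in this paper are computed. Throughout, $X$ is a \emph{Dini space}, that is, a second countable, locally quasi-compact, sober space. The primitive ideal space of a separable \Cs{} is such a space \cite{HK}.

For open sets, write $V\ll U$ if every open cover of $U$ has a finite subfamily that covers $V$. Each open set $U$ is the directed union of the open sets $V\ll U$. If $V\ll U$, then $V\ll W\ll U$ for some open $W$; see \cite[Chapter~I]{GHK}.

A bounded function $g\colon X\to[0,\infty)$ is a \emph{Dini function} if the sets $\{g>t\}$ are open and $\{g>t\}\ll\{g>s\}$ whenever $0\le s<t$. For a closed set $F$ put $g(F)=\sup_{x\in F}g(x)$, with $g(\emptyset)=0$. By lower semi-continuity, $g$ has the same supremum over a set as over its closure.

The next lemma is known; its last part is Fell's compactness theorem \cite{Fell}.

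\begin{lemma}\label{lm:dini}
\begin{itemize}
\item[(1)] The Dini functions are closed under finite maxima, under uniform limits, and under $g\mapsto h\circ g$ for continuous increasing $h$ with $h(0)=0$.
\item[(2)] If $V_m\ll V_{m-1}\ll\dots\ll V_0$, where $m\ge1$, then there is a Dini function $g\colon X\to[0,1]$ with $g=1$ on $V_m$ and $\{g>l/m\}\subseteq V_l$ for $0\le l<m$.
\item[(3)] If $F$ is the intersection of a chain of closed sets $F_\lambda$, then $g(F)=\inf_\lambda g(F_\lambda)$ for every Dini function $g$.
\item[(4)] Given closed sets $F_1,F_2,\dots$ and a free ultrafilter $\omega$ on $\N$, there is a closed set $F$ with $g(F)=\lim_\omega g(F_n)$ for every Dini function $g$.
\end{itemize}
\end{lemma}

\begin{proof}
(1). The claims on maxima and compositions follow directly from the definition. If $g'$ is a Dini function and $\|g-g'\|<\delta<(t-s)/2$, then
\[
\{g>t\}\subseteq\{g'>t-\delta\}\ll\{g'>s+\delta\}\subseteq\{g>s\}.
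\]
This takes care of uniform limits.

(2). By interpolation, define $V_r$ for all dyadic rationals $r\in[0,m]$ so that $V_r\ll V_q$ when $q<r$. Put $g(x)=\sup\{r/m : x\in V_r\}$, with $\sup\emptyset=0$.

(3). If $g(F)<s<t$, then the complements of the $F_\lambda$ cover $\{g>s\}$. Hence $\{g>t\}$ misses some $F_\lambda$.

(4). Call an open set negligible if it misses $F_n$ for $\omega$-almost all $n$. Let $F$ be the complement of the union of all negligible sets. If $g(F)>t$, then $\{g>t\}$ is not negligible, so $\lim_\omega g(F_n)\ge t$. If $g(F)<s<t$, then $\{g>t\}$ is covered by finitely many negligible sets, so $\lim_\omega g(F_n)\le t$.
\end{proof}

By (2) and second countability, there are Dini functions $w_1,w_2,\dots\colon X\to[0,1]$ with the following property:
\begin{equation}\label{eq:w}
\text{if $G$ is closed and $x\notin G$, then $w_i(x)=1$ and $w_i(G)=0$ for some $i$.}
\end{equation}

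A \emph{Dini family} on a \Cs{} $C$ is a family $(N_x)_{x\in X}$ of $C^*$-seminorms on $C$ such that $x\mapsto N_x(f)$ is a Dini function for each $f\in C$. We put $N_F=\sup_{x\in F}N_x$.

Let $C$ be the inductive limit of separable \Cs s $C_n$ with connecting maps $\varphi_n\colon C_n\to C_{n+1}$, and let $\varphi_{m,n}$ and $\varphi_{\infty,n}$ have their usual meaning. Finite sets $\cF_n\subseteq C_n$ with $\varphi_n(\cF_n)\subseteq\cF_{n+1}$ are called \emph{exhausting} if the following hold. Their images in $C$ form a dense set $\cD$. The images of their positive elements form a dense subset $\cD_+$ of $C_+$, and $\cD_+$ is closed under $a\mapsto(a-q)_+$ for rational $q>0$.

When the system is built recursively, exhausting sets can be chosen along the way, with $\cF_n$ chosen after $C_n$ and before $\varphi_n$. Indeed, enumerate a suitable countable dense subset of each $C_k$, and let $\cF_n$ contain the images of the first $n$ terms of the first $n$ lists.

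\begin{proposition}\label{prop:lattice}
Let $(\cF_n)$ be exhausting and let $(N^n_x)_{x\in X}$ be a Dini family on $C_n$ for each $n$. Assume:
\begin{itemize}
\item[(a)] $|N^{n+1}_x(\varphi_n(f))-N^n_x(f)|\le2^{-n}$ for all $x\in X$ and $f\in\cF_n$.
\item[(b)] For each irreducible representation $\pi$ of $C_{n+1}$ there is a closed set $F$ such that $\big|\|\pi(\varphi_n(f))\|-N^n_F(f)\big|\le2^{-n}$ for all $f\in\cF_n$.
\item[(c)] If $G$ is closed and $x\notin G$, then for arbitrarily large $n$ there is $f\in\cF_n$ with $N^n_x(f)\ge N^n_G(f)+1/2$.
\end{itemize}
Then $\nu_x(\varphi_{\infty,n}(f))=\limsup_m N^m_x(\varphi_{m,n}(f))$ defines a Dini family on $C$, and $F\mapsto\ker\nu_F$ is an order anti-isomorphism from the closed subsets of $X$ onto the ideals of $C$. In particular $\Prim(C)\cong X$.
\end{proposition}

\begin{proof}
The formula defines a $C^*$-seminorm on a dense $^*$-subalgebra of $C$. It is dominated by the norm, so it extends to $C$. By (a),
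\begin{equation}\label{eq:nu}
|\nu_x(\varphi_{\infty,n}(f))-N^n_x(f)|\le 2^{1-n},\qquad x\in X,\ f\in\cF_n.
\end{equation}
By Lemma~\ref{lm:dini}(1), $x\mapsto\nu_x(a)$ is a Dini function for $a\in\cD$, and hence for all $a\in C$.

Let $I$ be an ideal in $C$, and put $I_n=\varphi_{\infty,n}^{-1}(I)$. Let $F_n$ be the closure of the union of the sets that (b) assigns to the irreducible representations of $C_{n+1}/I_{n+1}$. For $f\in\cF_n$ and $a=\varphi_{\infty,n}(f)$ we have $\|a+I\|=\|\varphi_n(f)+I_{n+1}\|$. So (b) and \eqref{eq:nu} give
\[
\big|\|a+I\|-\nu_{F_n}(a)\big|\le3\cdot2^{-n}.
\]
Lemma~\ref{lm:dini}(4) now yields a closed set $F$ with $\|a+I\|=\nu_F(a)$ for all $a\in\cD$, and hence for all $a\in C$. Thus $I=\ker\nu_F$.

If $F\subseteq G$, then $\ker\nu_G\subseteq\ker\nu_F$. If $F\not\subseteq G$, then (c) and \eqref{eq:nu} give an element $a$ with $\nu_F(a)>\nu_G(a)$. As $\nu_F$ and $\nu_G$ are the quotient norms modulo their kernels, $\ker\nu_G\not\subseteq\ker\nu_F$. The last claim holds because a sober space is determined by its lattice of open sets.
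\end{proof}

We write $[a]$ for the Cuntz class of $a$. Recall that $\|a-b\|<\ep$ implies $(a-\ep)_+\precsim b$ for positive $a$ and $b$ \cite[Section~2]{KR00}. For a lower semi-continuous trace $\tau$ put $d_\tau(a)=\lim_k\tau(a^{1/k})$.

\begin{lemma}\label{lm:double}
Let $(\cF_n)$ be exhausting. Let $\lambda$ be either the map $a\mapsto[a]$ or one of the maps $d_\tau$ on $C_+$. Suppose that
\[
2\lambda\big((a-2^{-n})_+\big)\le\lambda(a)
\]
whenever $a=\varphi_{\infty,n}(f)$ with $f\in\cF_n$ positive. Then $2\lambda(b)\le\lambda(b)$ for all $b\in C_+$.
\end{lemma}

\begin{proof}
Let $q>0$ be rational and choose $a\in\cD_+$ with $\|a-b\|<q$. The hypothesis applies to $a'=(a-q)_+$ for all large $n$. As $(b-3q)_+\precsim(a'-q)_+$ and $a'\precsim b$, we get $2\lambda((b-3q)_+)\le\lambda(b)$. Now let $q\to0$.
\end{proof}

One space will occur repeatedly. Let $T$ be the set $(0,1]$ with open sets $(s,1]$, $0\le s\le1$. It is a Dini space, and its lattice of open sets is isomorphic to $[0,1]$. Every continuous increasing function on $[0,1]$ that vanishes at $0$ restricts to a Dini function on $T$.

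We close this section by listing the deeper results that we quote. All algebras in the list are separable.
\begin{itemize}
\item[(R1)] If $B$ is nuclear and traceless, then $B\otimes M_{2^\infty}\otimes\cK$ absorbs $\cO_\infty$. This is \cite[Corollary~9.3]{KR02}, as the tensor product is stable, traceless and approximately divisible.
\item[(R2)] A nuclear $\cO_\infty$-absorbing \Cs{} absorbs $\cO_2$ if all its ideals are $KK$-equivalent to zero \cite{Gab-lift}.
\item[(R3)] (Kirchberg \cite{Kir}; see Theorems~A and~B and Section~3 of \cite{Gab-O2}.) Let $A$ be exact, and let $B$ be nuclear, stable and $\cO_2$-absorbing. Every map from the ideal lattice of $A$ to that of $B$ that preserves suprema and $\ll$ is of the form $I\mapsto\overline{B\psi(I)B}$ for a \sh{} $\psi\colon A\to B$. This $\psi$ is unique up to asymptotic unitary equivalence by multipliers of $B$. If $A$ is also nuclear, stable and $\cO_2$-absorbing, then every isomorphism of the ideal lattices is induced by an isomorphism $A\to B$.
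\item[(R4)] The algebra $\A$ is nuclear, stable, $\cO_2$-absorbing and contractible, and its ideal lattice is $[0,1]$; see \cite{Ror04} and \cite[Section~6]{KR05}.
\end{itemize}

\section{A traceless AH-algebra without infinite elements}

We construct compact spaces $Y_n$, Hermitian vector bundles $\xi_n$ over $Y_n$, and algebras
\[
V_n=C_0((0,1])\otimes\End(\xi_n),
\]
where $\End(\xi_n)$ is the \Cs{} of bundle endomorphisms. Elements of $V_n$ are viewed as sections $f(t,y)$ with $f(0,y)=0$. Equip $V_n$ with the Dini family over $T$ given by
\[
N_s(f)=\sup\{\|f(t,y)\| : t\le s,\ y\in Y_n\}.
\]

Let $Y_1$ be a point and let $\xi_1$ have rank one. Suppose that $V_n$ and $\cF_n$ have been chosen, and put $\ep=2^{-n}$. Choose an integer $M\ge2$ and a finite set $Z\subseteq Y_n$ such that:
\begin{itemize}
\item $\|f(s,y)-f(t,y)\|<\ep/2$ for all $f\in\cF_n$ and $y\in Y_n$ whenever $|s-t|\le1/M$;
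\item for each $y\in Y_n$ there are $c\in Z$ and a unitary $u\colon\xi_n(y)\to\xi_n(c)$ with $\|uf(t,y)u^*-f(t,c)\|<\ep/2$ for all $t$ and all $f\in\cF_n$.
\end{itemize}
Let $L_n$ be the tautological line bundle over $\C P^{d_n}$, where
\[
d_n=n\kappa_n,\qquad \kappa_n=|Z|\,\rank(\xi_n)\sum_{i=1}^M4^{M-i}.
\]
Put $Y_{n+1}=Y_n\times\C P^{d_n}$ and $\xi_{n+1}=\xi_n\oplus L_n^{\oplus\kappa_n}$, with pull-backs understood. Define $\varphi_n\colon V_n\to V_{n+1}$ by
\begin{equation}\label{eq:V}
\varphi_n(f)(t,y,z)=f(t,y)\oplus\bigoplus_{c\in Z}\bigoplus_{i=1}^M f(it/M,c)\otimes1_{4^{M-i}}\otimes1_{L_n(z)}.
\end{equation}
Take the sets $\cF_n$ to be exhausting, and let $\V$ be the inductive limit.

\begin{proposition}\label{prop:Vlattice}
The ideal lattice of $\V$ is $[0,1]$, and $\V$ is zero homotopic in an ideal-preserving way.
\end{proposition}

\begin{proof}
From \eqref{eq:V} we get $N_s(\varphi_n(f))=N_s(f)$ for all $f$ and $s$. This gives (a) in Proposition~\ref{prop:lattice}. It also gives (c), because for $s<x$ there is $f\in V_1$ with $N_s(f)=0$ and $N_x(f)=1$, and $f$ can be approximated from the exhausting sets. By the choice of $M$ and $Z$,
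\[
N_t(f)-2^{-n}\le\|\varphi_n(f)(t,y,z)\|\le N_t(f),\qquad f\in\cF_n,
\]
and this is (b). So the ideals of $\V$ are the kernels of the seminorms induced by $N_s$, $0\le s\le1$, and these kernels are distinct.

For $r\in[0,1]$ put $\rho_r(f)(t,y)=f(rt,y)$. These endomorphisms commute with the connecting maps and satisfy $N_s\circ\rho_r\le N_s$. They induce a path of endomorphisms of $\V$ from $0$ to $\id$, each of which maps every ideal into itself.
\end{proof}

\begin{proposition}\label{prop:Vtraceless}
The \Cs{} $\V$ is traceless.
\end{proposition}

\begin{proof}
Let $f\in\cF_n$ be positive, let $\ep$, $M$ and $Z$ be as in the $n$th step, and fix a point $(t,y,z)$. Put $R_i=\sum_{c\in Z}\rank f(it/M,c)$, so that $R_0=0$. The choice of $M$ and $Z$ gives
\[
\sum_{c\in Z}\rank\big(f(it/M,c)-\ep\big)_+\le R_{i-1},\qquad \rank\big(f(t,y)-\ep\big)_+\le R_{M-1}.
\]
Hence, at the point $(t,y,z)$,
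\begin{equation}\label{eq:rank}
\rank\big(\varphi_n(f)-\ep\big)_+\le2\sum_{i=2}^M4^{M-i}R_{i-1}\le\tfrac12\rank\varphi_n(f).
\end{equation}

Let $\tau$ be a lower semi-continuous trace on $\V$, and put $a=\varphi_{\infty,n}(f)$. We claim that $2d_\tau((a-\ep)_+)\le d_\tau(a)$. We may assume that $d_\tau(a)<\infty$. Then $\tau$ is densely finite on the ideal of $V_{n+1}$ generated by $\varphi_n(f)$. On that ideal, $\tau$ is the integral of the fibrewise trace against a Radon measure on the spectrum. So there $d_\tau$ is the integral of the rank, and the claim follows from \eqref{eq:rank}.

By Lemma~\ref{lm:double}, $d_\tau$ takes only the values $0$ and $\infty$. If we had $0<\tau(b)<\infty$, then $0<d_\tau((b-\delta)_+)\le\tau(b)/\delta$ for small $\delta>0$. This is impossible.
\end{proof}

\begin{proposition}\label{prop:Vfinite}
Let $Q$ be a quotient of $\V$, let $k,l\in\N$, and let $b\in M_l(Q)$ be positive and non-zero. Then there is $p\in\N$ such that $p[b]\not\le[a]$ for all positive $a\in M_k(Q)$.
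\end{proposition}

\begin{proof}
By the proof of Proposition~\ref{prop:Vlattice}, there is $s>0$ such that $Q$ is the closed increasing union of the algebras $Q_n=C_0((0,s])\otimes\End(\xi_n)$, with inclusions given by \eqref{eq:V}. Approximating $b$ and cutting down, we find $n\ge k$ and a non-zero positive $f\in M_l(Q_n)$ with $f\precsim b$. Choose a point $(t_0,y_0)$ at which $f$ has an eigenvalue $\mu>0$, and let $e$ be a corresponding eigenvector. Put $r=\rank\xi_n$ and $p=kr+1$.

Suppose that $p[b]\le[a]$ for some positive $a\in M_k(Q)$. Then $f\otimes1_p$ is a limit of elements $x^*ax$ with $x\in M_{k,lp}(Q)$. Approximating $a^{1/2}x$, we find $m>n$ and $w\in M_{k,lp}(Q_m)$ with
\begin{equation}\label{eq:wstar}
\|w^*w-\varphi_{m,n}(f)\otimes1_p\|<\mu.
\end{equation}
Evaluate at $t_0$, and restrict to the subset $W=\{y_0\}\times\prod_{j=n}^{m-1}\C P^{d_j}$ of $Y_m$. Writing $\theta_r$ for the trivial bundle of rank $r$, we have
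\[
\xi_m|_W=\theta_r\oplus\bigoplus_{j=n}^{m-1}L_j^{\oplus\kappa_j}.
\]
On the summand $\theta_r^{\oplus l}$ of $\xi_m^{\oplus l}|_W$, the section $\varphi_{m,n}(f)$ acts as the constant matrix $f(t_0,y_0)$. So the $p$ copies of $e$ span a trivial bundle $\theta_p$ on which $\varphi_{m,n}(f)\otimes1_p$ acts as the scalar $\mu$. By \eqref{eq:wstar}, $w$ is injective on each fibre of this bundle. Consequently there is a vector bundle $\zeta$ over $W$ with
\[
\theta_{kr+1}\oplus\zeta\cong\xi_m^{\oplus k}|_W=\theta_{kr}\oplus\eta,\qquad\text{where }\ \eta=\bigoplus_{j=n}^{m-1}L_j^{\oplus k\kappa_j}.
\]
The bundles $\zeta$ and $\eta$ have the same Chern classes, and $\rank\zeta<\rank\eta$. Hence the top Chern class of $\eta$ vanishes.

On the other hand, this class equals $\prod_jx_j^{k\kappa_j}$, where $x_j=c_1(L_j)$, in the ring
\[
H^*(W;\Z)=\Z[x_n,\dots,x_{m-1}]/(x_j^{d_j+1}: n\le j<m).
\]
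It is non-zero because $k\kappa_j\le j\kappa_j=d_j$ for $j\ge n$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:V}
The AH-algebra $\V$ has the following properties.
\begin{itemize}
\item[(1)] It is traceless, its ideal lattice is $[0,1]$, and it is zero homotopic in an ideal-preserving way.
\item[(2)] If $Q$ is a quotient of $\V$ and $k\in\N$, then $M_k(Q)$ contains no infinite positive element, and no non-zero sub-\Cs{} that is stable or purely infinite.
\item[(3)] $\V\otimes M_{2^\infty}\otimes\cK\cong\A$.
\end{itemize}
In particular, neither $\V$ nor $\V\otimes\cK$ is purely infinite, and neither absorbs $\cO_2$.
\end{theorem}

\begin{proof}
Part (1) was proved above.

(2). If $a\oplus b\precsim a$, then $p[b]\le[a]$ for all $p$. A non-zero stable \Cs{} also contains such a pair $a,b$ with $b\ne0$: take $b=c\otimes e_{11}$ and $a=\sum_i2^{-i}c\otimes e_{ii}$ with $c\ne0$ positive. Both situations are excluded by Proposition~\ref{prop:Vfinite}. A non-zero purely infinite \Cs{} contains infinite elements.

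(3). The tensor product absorbs $\cO_\infty$ by (R1). Its ideals are contractible by (1), so it absorbs $\cO_2$ by (R2). Now use (R3) and (R4).

The last statement holds because pure infiniteness passes to hereditary sub-\Cs s, and $\cO_2$-absorbing algebras are purely infinite \cite{KR00}.
\end{proof}

\section{Purely infinite inductive limits of cones}

We now return to a general Dini space $X$. A point of $X$ is \emph{locally closed} if it is the only point in the intersection of an open set and a closed set. The locally closed points of $\Prim(A)$ correspond to the simple subquotients of $A$. In the absence of such points, closed sets can be shrunk continuously.

\begin{lemma}\label{lm:path}
Suppose that $X$ has no locally closed points, and let $G\subseteq F$ be closed subsets of $X$. There is an increasing family $(F_t)_{t\in[0,1]}$ of closed sets, with $F_0=G$ and $F_1=F$, such that $t\mapsto g(F_t)$ is continuous for every Dini function $g$.
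\end{lemma}

\begin{proof}
We may assume that $G\ne F$. Let $\mathcal C$ be a maximal chain of closed sets between $G$ and $F$. By maximality, $\mathcal C$ contains the intersection, and the closure of the union, of each of its non-empty subfamilies.

If $E\subsetneq E'$ belong to $\mathcal C$, then $E'\setminus E$ has at least two points. We can name them $x$ and $y$ so that $y\notin\overline{\{x\}}$, and then $E\cup\overline{\{x\}}$ lies strictly between $E$ and $E'$. By maximality, some member of $\mathcal C$ lies strictly between $E$ and $E'$. So $\mathcal C$ is a complete and densely ordered chain.

For each Dini function $g$, the map $E\mapsto g(E)$ preserves suprema in $\mathcal C$, and by Lemma~\ref{lm:dini}(3) it preserves infima. It is therefore continuous for the order topology, in which $\mathcal C$ is compact and connected. The function $E\mapsto\sum_i2^{-i}w_i(E)$ is continuous, and it is strictly increasing by \eqref{eq:w}. So it is a homeomorphism from $\mathcal C$ onto an interval, and we use it to parametrize $\mathcal C$.
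\end{proof}

Let $C=\bigoplus_{j=1}^pC_0((0,1],M_{k_j})$ be a cone. For $v\in[0,1]^p$ and $f=(f_j)\in C$ put
\[
P_v(f)=\max_j\ \sup_{0\le t\le v_j}\|f_j(t)\|.
\]
A \emph{weight} on $C$ is a tuple $u=(u_1,\dots,u_p)$ of Dini functions $X\to[0,1]$. By Lemma~\ref{lm:dini}(1), it defines a Dini family $N_x=P_{u(x)}$. For closed $F$ we have $N_F=P_{u(F)}$, where $u(F)=(u_j(F))_j$.

\begin{lemma}\label{lm:step}
Suppose that $X$ has no locally closed points. Let $C$ be a cone with a weight, let $\cF\subseteq C$ be finite, and let $\ep>0$. There are a cone $C'$ with a weight, with associated Dini family $N'$, and a \sh{} $\varphi\colon C\to C'$ such that:
\begin{itemize}
\item[(1)] $|N'_y(\varphi(f))-N_y(f)|\le\ep$ for all $y\in X$ and $f\in\cF$.
\item[(2)] For each irreducible representation $\pi$ of $C'$ there is a closed set $F$ with $\big|\|\pi(\varphi(f))\|-N_F(f)\big|\le\ep$ for all $f\in\cF$.
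\item[(3)] $2[(\varphi(f)-\ep)_+]\le[\varphi(f)]$ for all positive $f\in\cF$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $M\in\N$ and put $\delta=1/M$, such that $\|f_j(s)-f_j(t)\|<\ep/2$ for all $f\in\cF$ and all $j$ whenever $|s-t|\le2\delta$. Then, for $f\in\cF$,
\begin{equation}\label{eq:P}
P_v(f)\le P_{v'}(f)+\ep/2\quad\text{if }v_j\le v'_j+2\delta\text{ for all }j.
\end{equation}

We first attach a summand to each point $x\in X$. Take a family $(F^x_t)$ from $\emptyset$ to $\overline{\{x\}}$ as in Lemma~\ref{lm:path}, and put $v^x(t)=u(F^x_t)$. This is a continuous increasing path in $[0,1]^p$ from $0$ to $u(x)$. Define a \sh{} $\varphi^x$ from $C$ into a cone over a matrix algebra by
\[
\varphi^x(f)(t)=\bigoplus_{j=1}^p\bigoplus_{i=1}^Mf_j\big(iv^x_j(t)/M\big)\otimes1_{2^{M-i}}.
\]
For $f\in\cF$ we have
\begin{equation}\label{eq:ray}
P_{v^x(t)}(f)-\ep/2\le\|\varphi^x(f)(t)\|\le P_{v^x(t)}(f)=N_{F^x_t}(f).
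\end{equation}

Next we give this summand a weight. Choose $m$ such that $v^x_j((l+1)/m)\le v^x_j(l/m)+\delta$ for all $j$ and $0\le l<m$. The open sets
\[
W_l=\{y\in X: u_j(y)>v^x_j(l/m)-\delta\text{ for all }j\},\qquad 0\le l\le m,
\]
decrease with $l$ and contain $x$. Choose an open neighbourhood $V_m\ll W_m$ of $x$. Then choose successively $V_{m-1},\dots,V_0$ with $V_{l+1}\ll V_l\ll W_l$. Lemma~\ref{lm:dini}(2) gives a Dini function $u^x\colon X\to[0,1]$ that equals $1$ on $V^x:=V_m$ and satisfies $\{u^x>l/m\}\subseteq W_l$. It follows that
\begin{equation}\label{eq:below}
v^x_j(u^x(y))\le u_j(y)+2\delta,\qquad y\in X,\ 1\le j\le p.
\end{equation}
Indeed, this is trivial if $u^x(y)=0$. Otherwise $l/m<u^x(y)\le(l+1)/m$ for some $l$, and then $y\in W_l$.

Since $\{u_j>(l+1)\delta\}\ll\{u_j>l\delta\}$, there is a finite set $E\subseteq X$ such that
\begin{equation}\label{eq:cover}
\{u_j>(l+1)\delta\}\subseteq\bigcup\{V^x: x\in E,\ u_j(x)>l\delta\}
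\end{equation}
for all $j$ and $1\le l\le M$. Let $\varphi=\bigoplus_{x\in E}\varphi^x$, let $C'$ be its codomain, and give $C'$ the weight $(u^x)_{x\in E}$.

Part (2) follows from \eqref{eq:ray}. For (1), fix $y\in X$ and $f\in\cF$. From \eqref{eq:ray}, \eqref{eq:below} and \eqref{eq:P} we get $N'_y(\varphi(f))\le N_y(f)+\ep/2$. For the reverse estimate, fix $j$ and put $h=\sup_{t\le u_j(y)}\|f_j(t)\|$. If $u_j(y)\le2\delta$, then $h\le\ep/2$. Otherwise $(l+1)\delta<u_j(y)\le(l+2)\delta$ for some $l\ge1$. By \eqref{eq:cover} there is $x\in E$ with $u^x(y)=1$ and $u_j(x)>u_j(y)-2\delta$. Then
\[
N'_y(\varphi(f))\ge\|\varphi^x(f)(1)\|\ge P_{u(x)}(f)-\ep/2\ge h-\ep.
\]
This proves (1).

For (3), fix $x\in E$ and put $f_{j,i}(t)=f_j(iv^x_j(t)/M)$, so that $f_{j,0}=0$. As $\|f_{j,i}-f_{j,i-1}\|<\ep$, we have $(f_{j,i}-\ep)_+\precsim f_{j,i-1}$. Therefore
\[
2[(\varphi^x(f)-\ep)_+]\le\sum_{j=1}^p\sum_{i=2}^M2^{M-(i-1)}[f_{j,i-1}]\le[\varphi^x(f)].\qedhere
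\]
\end{proof}

\begin{theorem}\label{thm:range}
The following are equivalent for a non-empty topological space $X$.
\begin{itemize}
\item[(1)] $X$ is a Dini space without locally closed points.
\item[(2)] $X\cong\Prim(C)$ for a purely infinite inductive limit $C$ of cones.
\item[(3)] $X\cong\Prim(C)$ for a purely infinite AH-algebra $C$.
\end{itemize}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Arrange the sequence $(w_i)$ from \eqref{eq:w} so that each of its terms is repeated infinitely often. Let $C_1=C_0((0,1])$, with weight $w_1$. Given $C_n$ and $\cF_n$, apply Lemma~\ref{lm:step} with $\ep=2^{-n}$. Let $C_{n+1}=C'\oplus C_0((0,1])$, where the new summand has weight $w_{n+1}$, and let $\varphi_n=\varphi\oplus0$. Choose the sets $\cF_n$ to be exhausting, and let $\cF_{n+1}$ contain the function $\iota(t)=t$ in the new summand.

Conditions (a) and (b) of Proposition~\ref{prop:lattice} hold by Lemma~\ref{lm:step}; for the new summand take $F=\emptyset$ in (b). Condition (c) holds because $N^{n+1}_x(\iota)=w_{n+1}(x)$. So the limit $C$ satisfies $\Prim(C)\cong X$. By Lemma~\ref{lm:step}(3) and Lemma~\ref{lm:double}, every non-zero positive element of $C$ is properly infinite. Hence $C$ is purely infinite \cite[Theorem~4.16]{KR00}.

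(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). Quotients of $C$ are inductive limits of subhomogeneous algebras, so their projections are finite. They are also purely infinite, so their non-zero projections are infinite. Hence all quotients of $C$ are projectionless. A simple subquotient of $C$ would be purely infinite and simple, and would therefore contain a non-zero projection. So there are none.
\end{proof}

\section{An application to zero homotopies}

We combine Theorem~\ref{thm:range} with Kirchberg's classification to identify the stable $\cO_\infty$-absorbing limits of cones. The key to contractibility is that the identity map is dominated, at the level of ideals, by a map that factors through $\A$.

\begin{lemma}\label{lm:contract}
Let $A$ be a separable, nuclear, stable, $\cO_2$-absorbing \Cs{} without simple subquotients. Then $A$ is contractible.
\end{lemma}

\begin{proof}
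Identify the ideals of $A$ with the open subsets of $X=\Prim(A)$, and the ideal lattice of $\A$ with $[0,1]$. In the latter, $s\ll t$ means that $s<t$ or $s=0$.

Choose open sets $\emptyset=U_1\subseteq U_2\subseteq\cdots$ with union $X$ and with $U_n\ll X$. Concatenating paths from Lemma~\ref{lm:path}, we obtain a decreasing family $(F_t)_{t\in[0,1]}$ of closed sets with
\[
F_{1-1/n}=X\setminus U_n,\qquad F_1=\emptyset,
\]
such that $t\mapsto g(F_t)$ is continuous for all Dini functions $g$. Continuity at $t=1$ comes from Lemma~\ref{lm:dini}(3). For open $V$ put
\[
\Theta(V)=\sup\{t: V\cap F_t\ne\emptyset\},\qquad\text{with }\sup\emptyset=0.
\]
The map $\Theta$ preserves suprema. To see that it preserves $\ll$, let $V\ll V'$ and suppose that $t=\Theta(V)>0$. Take a Dini function $g\le1$ that equals $1$ on $V$ and vanishes off $V'$. Then $g(F_s)=1$ for $s<t$. By continuity, $t<1$ and $g(F_s)>0$ for some $s>t$. So $\Theta(V')>t$.

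Choose Dini functions $h_n\colon X\to[0,1]$ with $h_n=1$ on $U_{n+1}$. Then $h=\sup_nh_n/n$ is a Dini function, and so $H(t)=\{h>1-t\}$ preserves suprema and $\ll$. We claim that
\begin{equation}\label{eq:dominate}
V\subseteq H(\Theta(V))\quad\text{for all open }V\subseteq X.
\end{equation}
Let $x\in V$, and choose $n$ with $x\in U_{n+1}\setminus U_n$. Take a Dini function $g$ that vanishes off $V$ and has $g(x)=1$. Then $g(F_{1-1/n})\ge1$, so $g(F_s)>0$ for some $s>1-1/n$. Thus $h(x)\ge1/n>1-\Theta(V)$, which proves \eqref{eq:dominate}.

By (R3), $\Theta$ and $H$ are induced by \sh s $A\to\A$ and $\A\to A$. Their composition $\gamma\colon A\to A$ is null-homotopic by (R4). Take isometries $s_1,s_2$ in the multiplier algebra of $A$ with orthogonal ranges, and put
\[
\iota(a)=s_1as_1^*,\qquad\psi(a)=\iota(a)+s_2\gamma(a)s_2^*.
\]
By \eqref{eq:dominate}, $\psi$ and $\gamma$ induce the same map on ideals. So do $\iota$ and $\id$. By (R3), each of these two pairs is asymptotically unitarily equivalent.

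An asymptotic unitary equivalence is a homotopy from one map to a unitary conjugate of the other, so it preserves the property of being null-homotopic. Hence $\psi$ is null-homotopic. So is $\iota$, because contracting $\gamma$ gives a homotopy from $\psi$ to $\iota$. Finally, so is $\id$.
\end{proof}

\begin{theorem}\label{thm:structure}
The following are equivalent for a non-zero, separable, nuclear, stable, $\cO_\infty$-absorbing \Cs{} $A$.
\begin{itemize}
\item[(1)] Every quotient of $A$ is contractible.
\item[(2)] $A$ absorbs $\cO_2$ and has no simple subquotients.
\item[(3)] $A$ is an inductive limit of cones.
\end{itemize}
The primitive ideal space gives a bijection from the isomorphism classes of these algebras onto the homeomorphism classes of non-empty Dini spaces without locally closed points.
\end{theorem}

\begin{proof}
We begin with an observation. Suppose that every quotient of $A$ is projectionless and $KK$-equivalent to zero. Then (2) holds. Indeed, extensions of nuclear algebras are semi-split, so all ideals of $A$ are $KK$-equivalent to zero and (R2) applies. Moreover, a simple subquotient would be purely infinite, and would give a non-zero projection in a quotient of $A$.

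(1)$\Rightarrow$(2) follows from the observation.

(2)$\Rightarrow$(1). Property (2) passes to quotients, so Lemma~\ref{lm:contract} applies to each of them.

(3)$\Rightarrow$(2). A quotient $Q$ of $A$ is projectionless, as in the proof of Theorem~\ref{thm:range}. It is the closed increasing union of finite direct sums of algebras $C_0(Z,M_k)$, with $Z$ a non-empty closed subset of $(0,1]$. No such $Z$ has a non-empty compact open subset, since $Q$ is projectionless. This forces $Z=(0,s]$ for some $s$. So $Q$ is an inductive limit of cones. It therefore satisfies the UCT and has trivial $K$-theory, and hence is $KK$-equivalent to zero \cite{RS}. Now use the observation.

(2)$\Rightarrow$(3). Let $X$ be any non-empty Dini space without locally closed points. Let $C$ be as in Theorem~\ref{thm:range}(2), and put $C_X=C\otimes M_{2^\infty}\otimes\cK$. This is an inductive limit of cones with primitive ideal space $X$. It absorbs $\cO_\infty$ by (R1), and so it absorbs $\cO_2$ by the implication just proved. If $A$ satisfies (2), then $A\cong C_X$ for $X=\Prim(A)$ by (R3).

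The last statement follows from the existence of the algebras $C_X$ together with (R3).
\end{proof}

The algebras $C_X$ can replace $\A$ as targets for embeddings when one wants to keep track of every ideal.

\begin{corollary}
Let $A$ be a non-zero separable exact \Cs{} without simple subquotients. Then $A$ embeds into an inductive limit $C$ of cones in such a way that $I\mapsto\overline{CIC}$ is an isomorphism from the ideal lattice of $A$ onto that of $C$.
\end{corollary}

\begin{proof}
Take $C=C_X$ with $X=\Prim(A)$, and apply (R3) to the canonical isomorphism of the ideal lattices.
\end{proof}

The contractions in Lemma~\ref{lm:contract} need not preserve ideals, and in general this cannot be remedied.

\begin{proposition}\label{prop:rigid}
There is a \Cs{} $B$ as in Theorem~\ref{thm:structure}, satisfying \textup{(1)--(3)}, that is not zero homotopic in an ideal-preserving way.
\end{proposition}

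\begin{proof}
By (R3), $\A$ has an automorphism that acts on the ideal lattice $[0,1]$ by $t\mapsto t^2$. Tensor it with the identity on $\cO_2\otimes\cK$. We obtain an automorphism $\alpha$ of $D=\A\otimes\cO_2\otimes\cK$ whose only invariant ideals are $0$ and $D$. Put $\alpha_n=\id$ for even $n$ and $\alpha_n=\alpha$ for odd $n$.

Let $B$ consist of the sequences $(c_n)$ in $M_2(D)$ for which there are $a,b\in D$ with
\[
\|c_n-\diag(a,\alpha_n(b))\|\to0.
\]
This is a split extension of $D\oplus D$ by $c_0(\N,M_2(D))$. It is therefore separable and nuclear, and it has no simple subquotients. It is also the tensor product of $\cO_2\otimes\cK$ with the analogous algebra built from $\A$. So $B$ is stable and satisfies condition (2) of Theorem~\ref{thm:structure}.

Let $\psi$ be an endomorphism of $B$ that maps each ideal into itself. It induces endomorphisms $\psi_n$ of $M_2(D)$, through the quotient maps $(c_n)\mapsto c_n$. It also induces endomorphisms $\psi'$ and $\psi''$ of $D$, through the quotient maps $(c_n)\mapsto a$ and $(c_n)\mapsto b$. The kernel of $\psi_n$ is of the form $M_2(J)$, so for $d\in D$ we can put
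\[
p_n(d)=\|\psi_n(\diag(d,0))\|=\|\psi_n(\diag(0,d))\|.
\]
Every $(c_n)\in B$ satisfies $\lim_n\|c_n\|=\max\{\|a\|,\|b\|\}$. Apply this to the images under $\psi$ of the sequences $(\diag(d,0))_n$ and $(\diag(0,\alpha_n(d)))_n$. We get
\[
p_n(d)\to\|\psi'(d)\|,\qquad p_n(\alpha_n(d))\to\|\psi''(d)\|.
\]
Comparing even and odd $n$ gives $\|\psi'(d)\|=\|\psi''(d)\|=\|\psi'(\alpha(d))\|$. Thus the kernel of $\psi'$ is $\alpha$-invariant, and $\psi'$ is either zero or isometric.

Along a continuous path of such endomorphisms, the number $\|\psi'(d)\|$ varies continuously in $\{0,\|d\|\}$. Hence no such path connects $0$ to $\id$.
\end{proof}

\section{$K$-theory of algebras with ideal lattice $[0,1]$}

The algebra $\V$ fails to absorb $\cO_2$ for lack of infiniteness. There is a second and independent obstruction, which comes from $K$-theory.

\begin{proposition}\label{prop:S}
There is a purely infinite inductive limit $\cS$ of algebras $C_0((0,1),M_{k_n})$ with ideal lattice $[0,1]$, with $K_0(\cS)=0$, and with $K_1(\cS)\cong\Z$.
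\end{proposition}

\begin{proof}
Put $S_n=C_0((0,1),M_{k_n})$, with $k_1=1$, and extend functions by zero at the endpoints. Use the Dini family $N_s(f)=\sup_{t\le s}\|f(t)\|$ over $T$, and choose the sets $\cF_n$ to be exhausting. Given $\cF_n$ and $\ep=2^{-n}$, choose $M\ge2$ such that $\|f(s)-f(t)\|<\ep$ for $f\in\cF_n$ whenever $|s-t|\le1/M$. Put $\sigma(t)=\min\{t,M(1-t)\}$ and
\[
\varphi_n(f)=f\oplus\bigoplus_{i=1}^Mf_i\otimes1_{4^{M-i}},\qquad\text{where } f_i(t)=f(i\sigma(t)/M).
\]
For each $t\in(0,1)$, either $\sigma(t)=t$ or $1-t<1/M$. In the second case $\|f(t)\|<\ep$ for all $f\in\cF_n$. Hence $\|\varphi_n(f)(t)\|$ is within $\ep$ of $N_{\sigma(t)}(f)$ for $f\in\cF_n$, which is (b) of Proposition~\ref{prop:lattice}. We also have $N_s\circ\varphi_n=N_s$, and (a) and (c) follow as in Proposition~\ref{prop:Vlattice}. So the limit $\cS$ has ideal lattice $[0,1]$.

Let $f\in\cF_n$ be positive. The same two cases show that $(f-\ep)_+\le(f_M-\ep)_+$. Moreover $(f_i-\ep)_+\precsim f_{i-1}$, where $f_0=0$. Therefore
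\[
2[(\varphi_n(f)-\ep)_+]\le\sum_{i=2}^M4\cdot4^{M-i}[f_{i-1}]\le[\varphi_n(f)],
\]
and $\cS$ is purely infinite by Lemma~\ref{lm:double}.

Since $\sigma(0)=\sigma(1)=0$, each map $f\mapsto f(r\sigma(\cdot))$ is a \sh{} on $S_n$, and it is null-homotopic by letting $r\to0$. So $\varphi_n$ induces an isomorphism on $K$-theory. The $K$-groups of $\cS$ are therefore those of $C_0((0,1))$.
\end{proof}

Inserting the hypotheses that $\V$ and $\cS$ show to be necessary turns R\o rdam's suggestion into a statement of quite a different order.

\begin{theorem}\label{thm:UCT}
The following are equivalent.
\begin{itemize}
\item[(1)] Every separable nuclear \Cs{} satisfies the UCT.
\item[(2)] Let $A$ be a separable, nuclear, stable, $\cO_\infty$-absorbing \Cs{} with ideal lattice $[0,1]$, and suppose that $K_*(I)=0$ for all ideals $I$ of $A$. Then $A\cong\A$.
\end{itemize}
Moreover, \textup{(1)} holds if every separable, nuclear, stable, $\cO_\infty$-absorbing \Cs{} with ideal lattice $[0,1]$ is an AH-algebra.
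\end{theorem}

\begin{proof}
Under (1), the ideals of an algebra $A$ as in (2) are $KK$-equivalent to zero. So $A\cong\A$ by (R2), (R3) and (R4).

For the converse, recall Kirchberg's reduction \cite[Section~8.4]{Ror02}: statement (1) holds if every unital Kirchberg algebra $D$ with $K_*(D)=0$ is $KK$-equivalent to zero. Given such a $D$, put $A=D\otimes\cS\otimes\cK$. This algebra absorbs $\cO_\infty$, because $D$ does. Its ideals are the algebras $D\otimes I\otimes\cK$, where $I$ is an ideal of $\cS$. Each such $I$ is an inductive limit of type~I algebras, so these ideals have trivial $K$-theory by the K\"unneth theorem.

By the UCT for $\cS$ and Proposition~\ref{prop:S}, $\cS$ is $KK$-equivalent to $C_0(\R)$. Hence $A$ is $KK$-equivalent to the suspension of $D$. If (2) holds, then $A$ is contractible. If $A$ is an AH-algebra, then it satisfies the UCT and has trivial $K$-theory. In either case $A$, and therefore $D$, is $KK$-equivalent to zero.
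\end{proof}

We can now collect our answer to the question of Kirchberg and R\o rdam.

\begin{corollary}\label{cor:KR}
Consider conditions \textup{(i)--(iv)} of the introduction for separable, nuclear, stable, $\cO_\infty$-absorbing \Cs s. Then
\[
\textup{(i)}\Rightarrow\textup{(ii)}\Rightarrow\textup{(iv)}\Rightarrow\textup{(iii)}.
\]
Neither of the first two implications can be reversed. The third can be reversed for $\cO_2$-absorbing algebras, where \textup{(ii)}, \textup{(iii)} and \textup{(iv)} are equivalent. If it can be reversed in general, then all separable nuclear \Cs s satisfy the UCT.
\end{corollary}

\begin{proof}
The implication (ii)$\Rightarrow$(iv) is contained in Theorem~\ref{thm:structure}, and the other two are the easy ones recalled in the introduction. Proposition~\ref{prop:rigid} shows that (ii) does not imply (i).

The algebra $\cS\otimes M_{2^\infty}\otimes\cK$ absorbs $\cO_\infty$ by (R1), and it satisfies (iv). Its $K_1$-group is $\Z[\frac12]$, so it does not satisfy (ii).

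For purely infinite algebras, (iii) is equivalent to the absence of simple subquotients. Indeed, a purely infinite simple algebra contains a non-zero projection, and the ideal generated by a non-zero projection has a simple quotient. So for $\cO_2$-absorbing algebras, (iii) implies (ii) by Theorem~\ref{thm:structure}. Finally, a purely infinite algebra with ideal lattice $[0,1]$ satisfies (iii), and so the last assertion follows from Theorem~\ref{thm:UCT}.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BH} B.~Blackadar and D.~Handelman, \emph{Dimension functions and traces on $C^*$-algebras}, J. Funct. Anal. \textbf{45} (1982), 297--340.

\bibitem{BK} B.~Blackadar and E.~Kirchberg, \emph{Generalized inductive limits of finite-dimensional $C^*$-algebras}, Math. Ann. \textbf{307} (1997), 343--380.

\bibitem{BE} O.~Bratteli and G.~A. Elliott, \emph{Structure spaces of approximately finite-dimensional $C^*$-algebras, II}, J. Funct. Anal. \textbf{30} (1978), 74--82.

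\bibitem{Fell} J.~M.~G. Fell, \emph{A Hausdorff topology for the closed subsets of a locally compact non-Hausdorff space}, Proc. Amer. Math. Soc. \textbf{13} (1962), 472--476.

\bibitem{Gab-O2} J.~Gabe, \emph{A new proof of Kirchberg's $\cO_2$-stable classification}, J. reine angew. Math. \textbf{761} (2020), 247--289.

\bibitem{Gab-AF} J.~Gabe, \emph{Traceless AF embeddings and unsuspended $E$-theory}, Geom. Funct. Anal. \textbf{30} (2020), 323--333.

\bibitem{Gab-lift} J.~Gabe, \emph{Lifting theorems for completely positive maps}, J. Noncommut. Geom. \textbf{16} (2022), 391--421.

\bibitem{GHK} G.~Gierz, K.~H. Hofmann, K.~Keimel, J.~D. Lawson, M.~Mislove, and D.~S. Scott, \emph{Continuous lattices and domains}, Cambridge University Press, 2003.

\bibitem{HK} H.~Harnisch and E.~Kirchberg, \emph{The inverse problem for primitive ideal spaces}, preprint (2005), arXiv:2401.05917.

\bibitem{Kir} E.~Kirchberg, \emph{Das nicht-kommutative Michael-Auswahlprinzip und die Klassifikation nicht-einfacher Algebren}, $C^*$-algebras (M\"unster, 1999), Springer, 2000, 92--141.

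\bibitem{KR00} E.~Kirchberg and M.~R\o rdam, \emph{Non-simple purely infinite $C^*$-algebras}, Amer. J. Math. \textbf{122} (2000), 637--666.

\bibitem{KR02} E.~Kirchberg and M.~R\o rdam, \emph{Infinite non-simple $C^*$-algebras: absorbing the Cuntz algebra $\cO_\infty$}, Adv. Math. \textbf{167} (2002), 195--264.

\bibitem{KR05} E.~Kirchberg and M.~R\o rdam, \emph{Purely infinite $C^*$-algebras: ideal-preserving zero homotopies}, Geom. Funct. Anal. \textbf{15} (2005), 377--415.

\bibitem{Mor} J.~Mortensen, \emph{Classification of certain non-simple $C^*$-algebras}, J. Operator Theory \textbf{41} (1999), 223--259.

\bibitem{Oza} N.~Ozawa, \emph{Homotopy invariance of AF-embeddability}, Geom. Funct. Anal. \textbf{13} (2003), 216--222.

\bibitem{Ror02} M.~R\o rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci., vol.~126, Springer, 2002, 1--145.

\bibitem{Ror03} M.~R\o rdam, \emph{A simple $C^*$-algebra with a finite and an infinite projection}, Acta Math. \textbf{191} (2003), 109--142.

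\bibitem{Ror04} M.~R\o rdam, \emph{A purely infinite AH-algebra and an application to AF-embeddability}, Israel J. Math. \textbf{141} (2004), 61--82.

\bibitem{RS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\bibitem{Vil} J.~Villadsen, \emph{On the stable rank of simple $C^*$-algebras}, J. Amer. Math. Soc. \textbf{12} (1999), 1091--1102.

\end{thebibliography}}

\end{document}
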